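\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Finite impulse response models: A short proof of the
non-asymptotic bounds for the least squares estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least squares estimation of a finite impulse response system
whose inputs and noise are independent, centered and sub-Gaussian. We give
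a short proof of the estimation and prediction bounds of Djehiche, Mazhar
and Rojas, with the same sample size and a slightly better dependence on
the confidence level. The key step is a term-by-term comparison of the
trace moments of the sample covariance with the moments of one scalar
quadratic form. It replaces the Fourier analysis, the chaining or net
argument and the treatment of boundary terms in earlier proofs.
\end{abstract}

\section{Introduction}

This article concerns the estimation of a Finite Impulse Response (FIR)
system from one trajectory. Fix a lag $T\geq1$ and a sample size $N\geq1$,
and write $\llbracket m,n\rrbracket$ for the integers from $m$ to $n$.
Independent random inputs $(x_s)_{s=2-T}^N$ are grouped into the time
shifted covariates $X_t=[x_t\;\;x_{t-1}\;\cdots\;x_{t-T+1}]^\top$ and
produce the outputs
\begin{equation}\label{eq:general}
 y_t=f(X_t)+\varepsilon_t,\qquad t\in\llbracket1,N\rrbracket,
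\end{equation}
where $f\colon\mathbb{R}^T\to\mathbb{R}$ is unknown and
$\varepsilon=(\varepsilon_t)_{t=1}^N$ is noise. Let $X$ be the $N\times T$
matrix with rows $X_t^\top$, and let $\hat\Sigma=\frac1NX^\top X$. When $f$
is linear with coefficient vector $a\in\mathbb{R}^T$, the model reads
\begin{equation}\label{eq:linear}
 y=Xa+\varepsilon .
\end{equation}
An input appears in as many as $T$ rows of $X$, so the theory of regression
with independent covariates does not apply directly.

Djehiche, Mazhar and Rojas \cite{DMR} proved that least squares nevertheless
has squared error of order $T/N$ once $N$ is of order $T\ln T$. The
difficulty is to control the spectrum of $\hat\Sigma$ with so few samples.
Oymak and Ozay \cite{OO} had done this, with additional logarithms, by means
of the bounds on suprema of chaos processes in \cite{KMR}. The proof in
\cite{DMR} develops the approach of Meckes \cite{Meckes}. It removes two
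corners of $X$ to make the Gram matrix Toeplitz, and passes to a random
trigonometric polynomial. It then bounds the increments of this polynomial
by the Hanson--Wright inequality and its supremum by generic chaining. A
second chaining argument is needed to restore the corners. Lee \cite{Lee}
extends the result to several inputs, again through the trigonometric
polynomial, with a net argument. In related Toeplitz problems the supremum is
handled by a grid of frequencies \cite{ELMM,LM}. Using such a grid in
\cite{DMR} is the shortest earlier route known to us. It avoids chaining, but
retains the Toeplitz reduction, a discretization and the corners.

Of these ingredients we keep only the scalar Hanson--Wright inequality. The
off-diagonal part of $X^\top X$ has the form
$Z=\sum_{0<|r-s|<T}x_rx_sM_{rs}$, where the $M_{rs}$ are fixed $T\times T$
matrices of norm at most one. Any product of them has trace at most $T$ in
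absolute value. If the inputs have nonnegative moments, as symmetric inputs
do, expanding the power therefore gives
\[
 \E\tr Z^p\leq T\;\E\Big(\sum_{0<|r-s|<T}x_rx_s\Big)^p .
\]
The right side contains no matrix and no supremum, and for $p\geq\ln T$ the
factor $T$ contributes at most $e$ to its $p$th root. For general inputs, we
replace $x_s$ on the right by $|x_s|$ times an independent two-valued random
variable.

The argument has classical precedents. Tomczak-Jaegermann \cite{TJ} compared
trace moments of Rademacher series of matrices with scalar moments by
expanding the power. Moment comparison after taking absolute values of the
coefficients underlies the original work of Hanson and Wright
\cite{HW,Wright}. Random Toeplitz matrices are written as series of shift
matrices in \cite{Meckes,Tropp}. Our contribution is the observation that
such a crude comparison already gives the full FIR bound.

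Section~\ref{sec:prelim} fixes the notation and states the scalar inequality
we use. Section~\ref{sec:results} contains the main result,
Theorem~\ref{thm:main}, and two prediction bounds, together with their
reduction to two concentration inequalities. Section~\ref{sec:opt}, on which
no other part depends, discusses optimality. The concentration inequalities
are proved in the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

We follow the notation of \cite{DMR}. The Euclidean norm is $|\cdot|_2$. For
a matrix $A$, the operator norm is $|A|_{S_\infty}$, the Frobenius norm is
$|A|_{S_2}$, the extreme singular values are $s_{\min}(A)$ and $s_{\max}(A)$,
and the pseudo-inverse is $A^\dagger$. For a real random variable $\xi$, put
\[
 |\xi|_{L_p}=(\E|\xi|^p)^{1/p},\qquad
 |\xi|_{\psi_\alpha}=\inf\{L>0\colon\E\exp(|\xi|^\alpha/L^\alpha)\leq2\}.
\]
The letters $c,C$ stand for positive absolute constants, not always the same
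ones, and $\lesssim$ is inequality up to such a constant. We write $\vee$ for
the maximum. Moments will be turned into tails by Markov's inequality:
\begin{equation}\label{eq:markov}
 \P\big(|\xi|>e\,|\xi|_{L_p}\big)\leq e^{-p}.
\end{equation}

The proofs of the theorems quote one result.

\begin{proposition}[Hanson--Wright inequality, {\cite[Theorem 1.1]{RV}}]
\label{prop:HW}
Let $\xi\in\mathbb{R}^n$ have independent centered coordinates with
$|\xi_i|_{\psi_2}\leq L$, and let $A$ be a fixed real $n\times n$ matrix.
Then $Q=\xi^\top A\xi$ satisfies, for all $v\geq0$,
\[
 \P(|Q-\E Q|>v)\leq2\exp\Big(-c\min\Big\{\frac{v^2}{L^4|A|_{S_2}^2},\,
 \frac{v}{L^2|A|_{S_\infty}}\Big\}\Big).
\]
\end{proposition}

Integrating against $pv^{p-1}\,dv$ gives the usual moment form
$|Q-\E Q|_{L_p}\lesssim L^2(\sqrt p\,|A|_{S_2}+p\,|A|_{S_\infty})$. We need it
only when $A$ is a $0$--$1$ matrix with at most $m$ ones in all and at most
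$d$ ones in each row and column. In that case $|A|_{S_2}\leq\sqrt m$, and
$|A|_{S_\infty}\leq d$ by Cauchy--Schwarz, so
\begin{equation}\label{eq:HW}
 |Q-\E Q|_{L_p}\lesssim L^2\big(\sqrt{mp}+dp\big),\qquad p\geq2 .
\end{equation}

\section{Results}\label{sec:results}

Throughout, the variables $x_{2-T},\dots,x_N,\varepsilon_1,\dots,
\varepsilon_N$ are independent and centered, and
\[
 \E x_s^2=1,\qquad |x_s|_{\psi_2}\leq L_x,\qquad
 s\in\llbracket2-T,N\rrbracket .
\]
They need not be symmetric or identically distributed. This is the setting
of \cite{DMR}. Independence of the noise from the input is implicit there,
and cannot simply be dropped, as the example $\varepsilon_t=x_t$ shows. Note
that $L_x\geq1$, because $2\geq\E\exp(x_s^2/L_x^2)\geq1+L_x^{-2}$. The least
squares estimator is
\[
 \hat a=(X^\top X)^\dagger X^\top y .
\]
Our theorems are numbered like their counterparts in the arXiv version of
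\cite{DMR}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. In the linear
model \eqref{eq:linear}, suppose that
$|\varepsilon_t|_{\psi_2}\leq L_\varepsilon$ for all $t$. If
$\delta\in(0,1)$, $\eta\in(0,2e^{-1}]$ and
\begin{equation}\label{eq:N}
 N\geq C(L_x^2\vee L_x^4)\frac{T\ln(T\vee\eta^{-1})}{\delta^2},
\end{equation}
then, with probability at least $1-\eta$,
\begin{equation}\label{eq:main}
 |\hat a-a|_2^2\leq\frac{CL_x^2L_\varepsilon^2}{(1-\delta)^2}\,
 \frac TN\,\ln\frac2\eta
 \leq\frac{2}{(1-\delta)^2}\,\frac TN
 \Big(1+CL_x^2L_\varepsilon^2\ln^2\frac2\eta\Big).
\end{equation}
\end{theorem}

The last expression is the bound of \cite[Theorem 3.1]{DMR}. The second
inequality holds simply because $\ln(2/\eta)\geq1$.

For the general model \eqref{eq:general}, let $F=(f(X_t))_{t=1}^N$ and measure
the quality of $v\in\mathbb{R}^T$ by the loss
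\[
 \mathcal L(v)=\frac1N|F-Xv|_2^2 .
\]
This is the loss estimated in the proofs of \cite[Theorems 3.2 and 3.3]{DMR}.
The definition displayed there has $y$ in place of $F$, and under that reading
$\hat a$ is itself a minimizer.

\begin{theorem}\label{thm:oracle}
In the general model \eqref{eq:general}, let the noise and $\delta,\eta,N$ be
as in Theorem~\ref{thm:main}. Then, with probability at least $1-\eta$,
\[
 \mathcal L(\hat a)\leq\min_{v\in\mathbb{R}^T}\mathcal L(v)
 +\frac{CL_x^2L_\varepsilon^2}{1-\delta}\,\frac TN\,\ln\frac2\eta .
\]
\end{theorem}

The bound on the conditional risk is a classical fixed design fact, and needs
no condition on $N$.

\begin{theorem}\label{thm:risk}
In the general model \eqref{eq:general}, suppose that
$\E\varepsilon_t^2\leq\sigma_\varepsilon^2$ for all $t$. Then, almost surely,
\[
 0\leq\E\big(\mathcal L(\hat a)\mid X\big)
 -\min_{v\in\mathbb{R}^T}\mathcal L(v)\leq\frac TN\sigma_\varepsilon^2 .
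\]
\end{theorem}

As in \cite{DMR}, Theorems~\ref{thm:main} and~\ref{thm:oracle} come from an
estimate for $\hat\Sigma$ and an estimate for $X^\top\varepsilon$.

\begin{theorem}\label{thm:spectrum}
For all $N,T\geq1$ and $u\geq1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:spectrum}
 |\hat\Sigma-I_T|_{S_\infty}\lesssim
 L_x^2\bigg(\sqrt{\frac{T(u+\ln T)}N}+\frac{T(u+\ln T)}N\bigg).
\end{equation}
Consequently, if $\delta\in(0,1)$, $\eta\in(0,2e^{-1}]$ and \eqref{eq:N} holds
with a large enough absolute constant $C$, then with probability at least
$1-\eta/2$,
\begin{equation}\label{eq:rip}
 1-\delta\leq s_{\min}(\hat\Sigma)\leq s_{\max}(\hat\Sigma)\leq1+\delta .
\end{equation}
\end{theorem}

This is \cite[Theorem 3.4]{DMR}, without the restriction $N\geq2T-2$ imposed
there.

\begin{theorem}\label{thm:multiplier}
Suppose that $|\varepsilon_t|_{\psi_2}\leq L_\varepsilon$ for all $t$. For all
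$N,T\geq1$ and $u\geq1$, with probability at least $1-e^{-u}$,
\[
 \Big|\frac1NX^\top\varepsilon\Big|_2\lesssim
 L_xL_\varepsilon\sqrt{\frac TN}\Big(\sqrt u+\frac u{\sqrt N}\Big).
\]
\end{theorem}

We prove both estimates in the appendix and first draw their consequences.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=\ln(2/\eta)\geq1$. Since $\ln2\leq3(1-\ln2)\leq3\ln\eta^{-1}$, we have
\begin{equation}\label{eq:logs}
 u+\ln T\leq5\ln(T\vee\eta^{-1}).
\end{equation}
In particular \eqref{eq:N} gives $u\leq N$ when $C\geq5$. By
Theorems~\ref{thm:spectrum} and~\ref{thm:multiplier} and a union bound, with
probability at least $1-\eta$,
\begin{equation}\label{eq:event}
 s_{\min}(\hat\Sigma)\geq1-\delta\qquad\text{and}\qquad
 \Big|\frac1NX^\top\varepsilon\Big|_2^2\lesssim
 L_x^2L_\varepsilon^2\,\frac TN\,u .
\end{equation}
On this event $\hat\Sigma$ is invertible and
$\hat a-a=\hat\Sigma^{-1}\frac1NX^\top\varepsilon$, which gives
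\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let $\Pi=X(X^\top X)^\dagger X^\top$ be the orthogonal projection onto the
range of $X$. Then $X\hat a=\Pi F+\Pi\varepsilon$, so by Pythagoras' theorem
\begin{equation}\label{eq:pyth}
 \mathcal L(\hat a)-\min_v\mathcal L(v)=\frac1N|\Pi\varepsilon|_2^2 .
\end{equation}
On the event \eqref{eq:event}, the right side equals
$|\hat\Sigma^{-1/2}\frac1NX^\top\varepsilon|_2^2$, which is at most
$(1-\delta)^{-1}|\frac1NX^\top\varepsilon|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
Take conditional expectations in \eqref{eq:pyth} and use
\[
 \E(|\Pi\varepsilon|_2^2\mid X)=\sum_{t=1}^N\Pi_{tt}\,\E\varepsilon_t^2
 \leq\sigma_\varepsilon^2\tr\Pi\leq\sigma_\varepsilon^2T.\qedhere
\]
\end{proof}

\section{Optimality of the bounds in the Gaussian case}\label{sec:opt}

Suppose that the noise in \eqref{eq:linear} is
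$\mathcal N(0,\sigma_\varepsilon^2I_N)$. On the event \eqref{eq:rip},
\[
 \E(|\hat a-a|_2^2\mid X)=\frac{\sigma_\varepsilon^2}N\tr\hat\Sigma^{-1}
 \geq\frac{\sigma_\varepsilon^2}{1+\delta}\,\frac TN ,
\]
so the rate $T/N$ is the right one, in agreement with the Cram\'er--Rao
analysis of \cite{DMR}. That paper also asks whether the $\ln T$ in
\eqref{eq:spectrum} is needed. A lower bound of Meckes shows that it is.

\begin{proposition}\label{prop:lower}
For standard Gaussian inputs and every fixed $T\geq2$,
\[
 \liminf_{N\to\infty}\sqrt N\;\E|\hat\Sigma-I_T|_{S_\infty}
 \geq c\sqrt{T\ln T}.
\]
\end{proposition}

\begin{proof}
The vectors $V_t=(x_t^2-1,\,x_tx_{t-1},\dots,x_tx_{t-T+1})$, with coordinates
numbered from $0$ to $T-1$, form a stationary $(T-1)$-dependent sequence. They
are centered and mutually uncorrelated, with covariance
$\diag(2,1,\dots,1)$. The $(j,k)$ entry of $X^\top X-NI_T$ differs from
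coordinate $|j-k|$ of $\sum_{t=1}^NV_t$ by at most $2T$ terms of variance at
most $2$. By the central limit theorem for finitely dependent sequences
\cite{HR}, the matrix $\sqrt N(\hat\Sigma-I_T)$ thus converges in law to
$G+gI_T$, where $G=[g_{|j-k|}]_{j,k=1}^T$ and $g,g_0,\dots,g_{T-1}$ are
independent standard Gaussians. By Fatou's lemma and Jensen's inequality, the
lower limit is at least $\E|G+gI_T|_{S_\infty}\geq\E|G|_{S_\infty}$. Finally,
$\E|G|_{S_\infty}\geq c\sqrt{T\ln T}$ by \cite[Theorem 3]{Meckes}.
\end{proof}

If \eqref{eq:spectrum} held without the $\ln T$ under the square root,
integration in $u$ would bound this lower limit by $C\sqrt T$, which is
impossible for large $T$.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Write $X=\sum_sx_sE_s$, where $E_s$ is the $N\times T$ matrix whose $(t,j)$
entry is $1$ if $t-j+1=s$ and $0$ otherwise. It has at most one $1$ in each
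row and column, so $|E_s|_{S_\infty}\leq1$ and $E_s^\top E_s$ is diagonal. Its
nonzero rows have indices in $\llbracket s,s+T-1\rrbracket$, so
$E_r^\top E_s=0$ when $|r-s|\geq T$. Hence $X^\top X-NI_T=D+Z$, where $D$ is
diagonal, $Z$ is symmetric, and
\[
 D_{jj}=\sum_{t=1}^N(x_{t-j+1}^2-1),\qquad
 Z=\sum_{0<|r-s|<T}x_rx_s\,E_r^\top E_s .
\]

Let $(b_s)$ be independent of each other and of the inputs, with
$\P(b_s=2)=\frac13$ and $\P(b_s=-1)=\frac23$. Then $\E b_s=0$, and
$\E b_s^k=(2^k+2(-1)^k)/3\geq1$ for $k\geq2$. The variables $z_s=b_s|x_s|$ are
therefore independent and centered, with $|z_s|_{\psi_2}\leq2L_x$, and
$|\E x_s^k|\leq\E z_s^k$ for every integer $k\geq0$ (for $k=1$ both sides
vanish). By independence,
\begin{equation}\label{eq:monomial}
 |\E(x_{s_1}\cdots x_{s_n})|\leq\E(z_{s_1}\cdots z_{s_n})
\end{equation}
for any indices $s_1,\dots,s_n$, distinct or not. Put
$Q=\sum_{0<|r-s|<T}z_rz_s$. For every even $p\geq2$,
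\begin{align}
 \E|Z|_{S_\infty}^p\leq\E\tr Z^p
 &=\sum\E(x_{r_1}x_{s_1}\cdots x_{r_p}x_{s_p})\,
   \tr(E_{r_1}^\top E_{s_1}\cdots E_{r_p}^\top E_{s_p})\nonumber\\
 &\leq T\sum\E(z_{r_1}z_{s_1}\cdots z_{r_p}z_{s_p})=T\,\E Q^p ,
 \label{eq:comparison}
\end{align}
where the sums run over all $p$-tuples of pairs with $0<|r_i-s_i|<T$. The
second line uses \eqref{eq:monomial} and the fact that a $T\times T$ matrix of
norm at most one has trace at most $T$ in absolute value.

Now $Q$ is centered, and \eqref{eq:HW} applies to it with $d=2T$ and
$m=2T(N+T)$. It also applies to each $D_{jj}$ with $d=1$ and $m=N$, and
$|D|_{S_\infty}^p\leq\sum_jD_{jj}^p$. Therefore
\[
 \big(\E|X^\top X-NI_T|_{S_\infty}^p\big)^{1/p}
 \leq T^{1/p}\Big(\max_j|D_{jj}|_{L_p}+|Q|_{L_p}\Big)
 \lesssim T^{1/p}L_x^2\big(\sqrt{NTp}+Tp\big).
\]
Take for $p$ the smallest even integer with $p\geq u+\ln T$. Then
$T^{1/p}\leq e$ and $u\leq p\leq3(u+\ln T)$, so \eqref{eq:markov} gives
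\eqref{eq:spectrum}.

For \eqref{eq:rip}, take $u=\ln(2/\eta)$ and set
$q=L_x^2\sqrt{T(u+\ln T)/N}$. As $L_x\geq1$, the bound \eqref{eq:spectrum}
gives $|\hat\Sigma-I_T|_{S_\infty}\lesssim q+q^2$. By \eqref{eq:N} and the
numerical inequality \eqref{eq:logs}, $q\leq\delta\sqrt{5/C}$. Hence
$|\hat\Sigma-I_T|_{S_\infty}\leq\delta$ when $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiplier}]
The $j$th coordinate of $X^\top\varepsilon$ is
$W_j=\sum_{t=1}^N\varepsilon_tx_{t-j+1}$. The ratio $W_j/(L_xL_\varepsilon)$
is a centered quadratic form in the independent variables $x_s/L_x$ and
$\varepsilon_t/L_\varepsilon$, to which \eqref{eq:HW} applies with $L=d=1$ and
$m=N$. For $p\geq2$, the triangle inequality in $L_{p/2}$ gives
\[
 \big(\E|X^\top\varepsilon|_2^p\big)^{1/p}
 \leq\Big(\sum_{j=1}^T|W_j|_{L_p}^2\Big)^{1/2}
 \lesssim L_xL_\varepsilon\sqrt T\big(\sqrt{Np}+p\big).
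\]
Apply \eqref{eq:markov} with $p=2u$ and divide by $N$.
\end{proof}

\begin{remark}
Even Proposition~\ref{prop:HW} is only a convenience. It can be replaced by
Bernstein's inequality \cite[Chapter 2]{Vershynin}, by which a sum of $n$
independent centered variables of $\psi_1$-norm at most $K$ has $L_p$-norm
$\lesssim K(\sqrt{np}+p)$. The variables $D_{jj}$ and $W_j$ are such sums. To
treat $Q$, let $J_k$ be the set of input indices in
$\llbracket kT+1,(k+2)T\rrbracket$, for $k\in\mathbb{Z}$, and put
\[
 R_k=\Big(\sum_{s\in J_k}z_s\Big)^2-\sum_{s\in J_k}z_s^2 .
\]
Every pair with $|r-s|<T$ lies in some $J_k$, and all mixed moments of the
$z_s$ are nonnegative, so $\E Q^p\leq\E(\sum_kR_k)^p$ for even $p$. The $R_k$
are centered, $|R_k|_{\psi_1}\lesssim TL_x^2$, and at most $C(1+N/T)$ of them
are nonzero. Those with $k$ even are independent, as are those with $k$ odd.
Bernstein's inequality for these two sums gives again
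$|Q|_{L_p}\lesssim L_x^2(\sqrt{NTp}+Tp)$.
\end{remark}

\end{document}
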